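\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\title{A short construction of universal unfoldings\\ of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{PARA}{}[section]
\newtheorem{theorem}[PARA]{Theorem}
\newtheorem{lemma}[PARA]{Lemma}
\newtheorem{definition}[PARA]{Definition}
\newtheorem{example}[PARA]{Example}
\newcommand{\para}{\begin{PARA}\rm}
\newcommand{\arap}{\end{PARA}}
\newcommand{\dfn}{\begin{definition}\rm}
\newcommand{\nfd}{\end{definition}}
\newcommand{\xmpl}{\begin{example}\rm}
\newcommand{\lpmx}{\end{example}}
\newcommand{\jdef}[1]{{\bf #1}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step~#1.} {\em #2}\par\medskip\noindent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}

\begin{document}
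\maketitle
\tableofcontents

\section{Introduction}

The points of the Deligne--Mumford moduli space $\bar{\mathcal M}_{g,n}$
are the isomorphism classes of stable curves of arithmetic genus $g$ with
$n$ marked points~\cite{DM}. Robbin and Salamon~\cite{RS}\footnote{
Section and theorem numbers refer to the arXiv version of~\cite{RS},
dated 12 October 2005.}
obtained its orbifold structure from a mapping property.
An {\em unfolding} of a nodal curve is a holomorphic family of curves
having the given one as its central fiber. It is {\em universal} when
every unfolding of the same curve maps to it, near the central fiber, in
exactly one way. The bases of the universal unfoldings serve as orbifold
charts. We give a short proof of the main theorem of~\cite{RS}.

\begin{quote}
{\bf Theorem~A.} \em Universal unfoldings exist for all stable marked
nodal Riemann surfaces, and for no others.
\end{quote}

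As in~\cite{RS}, universality is detected by a linear condition along the
central fiber. We call an unfolding {\em infinitesimally universal} when
a certain Cauchy--Riemann operator is bijective and the nodes are smoothed
independently.\footnote{
The second requirement does not appear in~\cite[Definition~5.2]{RS}.
Example~\ref{ex:diagonal} shows that Theorem~B is false without it.
Theorem~A is not affected.}

\begin{quote}
{\bf Theorem~B.} \em The universal unfoldings are exactly the
infinitesimally universal ones.
\end{quote}

The difficulty lies in extending an isomorphism $f$ of central fibers to a
map from an arbitrary unfolding $P\to A$ to an infinitesimally universal
one $Q\to B$. The argument runs as follows. Cover the desingularized
central fiber by finitely many disks, and write down the local extensions
of $f$ in terms of one holomorphic function for each disk. At a node, with
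functions $h$ and $k$ on the two branches, the formula is
$$
(x,y)\mapsto\left(h(x)\,\frac{k'(0)\,y}{k(y)},\;
k(y)\,\frac{h'(0)\,x}{h(x)}\right).
$$
This map multiplies $xy$ by a constant, so it applies to all the curves
$xy=z$ at once. The unknown $w$ therefore ranges over a fixed Hilbert
space, although the topology of the fiber $P_a$ varies with $a\in A$.
The local maps agree on overlaps when an equation
$$
E(a,w)=0
$$
holds. This equation is overdetermined. Its linearization $T$ is a
\v Cech differential, which is not onto but has a left inverse $L$.
The implicit function theorem solves $LE(a,w)=0$ by a holomorphic map
$w=w(a)$, and {\em this solves the original equation as well}. For
otherwise the first nonzero Taylor coefficient of $E(a,w(a))$ along some
line would be a cocycle, hence in the image of $T$. It would also be in
the kernel of $L$, which is impossible.

Smooth and nodal curves are treated together, in every genus. Beyond
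elementary complex analysis, the proof uses the implicit function theorem
in Hilbert space, once, and the Riemann--Roch theorem on the central
fiber. It also shows that universality is an open condition, and this
leads to the atlas from which the orbifold is built in~\cite[Section~6]{RS}.

\begin{quote}
{\bf Theorem~C.} \em For $n>2-2g$ there is a family, with second countable
and possibly disconnected base, which is universal at every point and has
every stable curve of type $(g,n)$ among its fibers.
\end{quote}

We quote no result of~\cite{RS}. The separate theorem that
$\bar{\mathcal M}_{g,n}$ is compact and Hausdorff is not discussed here.

Several proofs of the existence of universal unfoldings are known.
Sections~7--15 of~\cite{RS} treat smooth curves by Teichm\"uller theory and
then nodal curves by nonlinear Hardy spaces, with a bubbling argument and
estimates uniform in the gluing parameter. The algebraic proof takes a
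slice in the Hilbert scheme of pluricanonically embedded
curves~\cite[Chapter~XI]{ACG}, and so rests on the existence of that
scheme and on cohomology and base change. Hubbard and Koch~\cite{HK} work
through augmented Teichm\"uller space. One can also appeal to the much
deeper theorems of Douady~\cite{Do} and Grauert~\cite{Gr} on deformations
of compact complex spaces.

The closest ancestor of our argument is the completeness theorem of
Kodaira and Spencer~\cite{KS} for compact complex manifolds. The \v Cech
equations are theirs, as is the observation that the error of lowest order
is a cocycle. They construct a power series and prove convergence by
majorants. That formal completeness implies completeness is the theme of
Wavrik~\cite{Wa}. Solving a projected equation first is Kuranishi's
method; it was applied to \v Cech cochains by Namba~\cite{Na}, and to maps
from nodal curves, with Laurent expansions on the necks, by Ivashkovich
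and Shevchishin~\cite{IS}. The multiplicative description of maps between
nodes is familiar in formal geometry; see
Polishchuk~\cite[Section~2]{Po}. The family in Section~\ref{sec:plumbing}
combines the classical plumbing construction with Schiffer variations
(see~\cite{ACG}). Our contribution is to put these ideas together so that
neither majorants nor gluing estimates are needed.

\medskip\noindent{\bf Notation.}
Dimensions and Fredholm indices are complex. The fiber of $\pi:Q\to B$
over $b$ is $Q_b$. We write $\chi$ for the Euler characteristic.

\section{Universal unfoldings}\label{sec:universal}

In this section we fix the terminology, which follows~\cite{RS}, and state
the results that lead to Theorems~A, B, and~C.

\para\label{stable}
A \jdef{marked nodal Riemann surface} is a compact Riemann surface
$\Sigma$ with $n$ numbered \jdef{marked points} and $m$ unordered
\jdef{nodal pairs}. These $n+2m$ points are distinct and form the set $Z$
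of \jdef{special points}. The surface may be disconnected, but is assumed
to become connected when each nodal pair is identified to a point.
Its \jdef{type} is $(g,n)$, where
$$
2-2g=\chi(\Sigma)-2m.
$$
It is \jdef{stable} iff it has only finitely many automorphisms.
Classically, stability fails precisely when some component is a sphere
with at most two special points or a torus with none, that is, when a
nonzero holomorphic vector field on $\Sigma$ vanishes on $Z$.
\arap

\para
A \jdef{marked nodal family} is a proper holomorphic surjection
$\pi:Q\to B$ of complex manifolds with $\dim Q=\dim B+1$, together with
disjoint holomorphic sections $S_1,\dots,S_n$, such that near each
critical point $\pi$ has the form $(\xi,\eta,t)\mapsto(\xi\eta,t)$ in
suitable holomorphic coordinates. The critical points are the
\jdef{nodes}. Separating the branches at the nodes of $Q_b$ gives a marked
nodal Riemann surface $\Sigma$ and a map $v:\Sigma\to Q_b$, the
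\jdef{desingularization}. The triple $(\pi,S_*,b)$ is then an
\jdef{unfolding} of $\Sigma$. The type of the fibers is locally constant,
since replacing two disks by an annulus lowers $\chi(\Sigma)$ by two and
$m$ by one.
\arap

\dfn
Let $(\pi_A:P\to A,R_*,a_0)$ and $(\pi_B:Q\to B,S_*,b_0)$ be unfoldings.
A \jdef{fiber isomorphism} $P_a\to Q_b$ is a bijection induced by an
isomorphism of the marked nodal Riemann surfaces which desingularize the
two fibers. A \jdef{pseudomorphism} is a pair of smooth maps $\phi:A\to B$
and $\Phi:P\to Q$, defined over a neighborhood of $a_0$, such that
$\phi(a_0)=b_0$ and each $\Phi|P_a$ is a fiber isomorphism onto
$Q_{\phi(a)}$. It is a \jdef{morphism} iff both maps are holomorphic.
The unfolding $(\pi_B,S_*,b_0)$ is \jdef{universal} iff, for all
$(\pi_A,R_*,a_0)$, each fiber isomorphism $P_{a_0}\to Q_{b_0}$ extends to
one and only one germ of a morphism.
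\nfd

\para\label{fibercoord}
Let $v:\Sigma\to Q_{b_0}$ be the desingularization and $p\in\Sigma$.
A \jdef{fiber coordinate} at $p$ is a holomorphic function $\xi_p$ near
$v(p)$, vanishing at $v(p)$, of the following kind. If $p$ is not nodal,
then $(\xi_p,\pi)$ is a coordinate system on $Q$, and if $p$ is marked the
section through $v(p)$ is $\{\xi_p=0\}$. If $\{p,p'\}$ is the $\mu$th nodal
pair, then $\xi_p,\xi_{p'}$ are the functions $\xi,\eta$ in the definition
of a node, named so that $\xi_{p'}$ vanishes on the branch through $p$.
In this case
$$
\xi_p\,\xi_{p'}=\zeta_\mu\circ\pi
$$
for a function $\zeta_\mu$ on $B$, and $(\xi_p,\xi_{p'},\pi)$ identifies
$Q$ locally with the hypersurface $\xi\eta=\zeta_\mu(b)$ in $\C^2\times B$.
The unfolding is \jdef{regular nodal} iff the differentials
$d\zeta_1(b_0),\dots,d\zeta_m(b_0)$ are linearly independent. We denote
their common kernel by $K\subset T_{b_0}B$.
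\arap

\dfn\label{def:D}
Let $\cX$ consist of the pairs $(\hat v,\hat b)$, where
$\hat b\in T_{b_0}B$ and $\hat v$ is a smooth section of $v^*TQ$ which
satisfies $d\pi(\hat v)\equiv\hat b$, is tangent to $S_*$ at the marked
points, and takes the same value at the two points of each nodal pair.
Let $\cY$ consist of the smooth $(0,1)$-forms with values in $v^*TQ$ that
are annihilated by $d\pi$. Put
$$
D:\cX\to\cY,\qquad D(\hat v,\hat b):=\dbar\hat v.
$$
The unfolding is \jdef{infinitesimally universal} iff it is regular nodal
and $D$ is bijective.
\nfd

\begin{lemma}\label{le:D}
\begin{description}
\item[(i)] Let $\hat b\in K$. On a coordinate disk about $p$, the map
$\hat v\mapsto d\xi_p(\hat v)$ is a bijection from the sections with
$d\pi(\hat v)\equiv\hat b$ to the functions, and holomorphic sections
correspond to holomorphic functions. For $\hat b=0$ these sections are the
vector fields on the disk. In particular $\cY=\Omega^{0,1}(\Sigma,T\Sigma)$.
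\item[(ii)] A pair with $d\pi(\hat v)\equiv\hat b$ lies in $\cX$ if and only
if $\hat b\in K$ and $d\xi_p(\hat v(p))=0$ for all $p\in Z$.
\item[(iii)] For a regular nodal unfolding, $D$ has index
$\dim B-(3g-3+n)$.
\end{description}
\end{lemma}

\begin{proof}
Away from the nodes (i) and (ii) are clear. At a node use the coordinates
$(\xi,\eta,t)$. On the branch $\eta=0$ the equation
$d\pi(\hat v)\equiv\hat b$ prescribes $dt(\hat v)$ and requires
$\xi\,d\eta(\hat v)\equiv d\zeta_\mu(\hat b)$. The latter means that
$d\zeta_\mu(\hat b)=0$ and $d\eta(\hat v)\equiv0$. The other branch is
symmetric, and (i) and (ii) follow.

By (i) and a partition of unity, the projection $\cX\to K$ is onto.
Its kernel consists of the smooth vector fields vanishing on $Z$. On these
$\dbar$ has index $\frac32\chi(\Sigma)-n-2m$, by Riemann--Roch.
Adding $\dim K=\dim B-m$ gives~(iii).
\end{proof}

We say that fiber isomorphisms $f_\nu:P_{a_\nu}\to Q_{b_\nu}$
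\jdef{converge} to $f:P_{a_0}\to Q_{b_0}$ iff every neighborhood of the
graph of $f$ in $P\times Q$ contains the graph of $f_\nu$ for large $\nu$.

\begin{theorem}[Extension]\label{thm:extension}
Let $(\pi_B,S_*,b_0)$ be infinitesimally universal, let $(\pi_A,R_*,a_0)$
be any unfolding, and let $f:P_{a_0}\to Q_{b_0}$ be a fiber isomorphism.
Then $f$ extends to a morphism $(\Phi,\phi)$. Moreover, if fiber
isomorphisms $f_\nu:P_{a_\nu}\to Q_{b_\nu}$ converge to $f$, then
$f_\nu=\Phi|P_{a_\nu}$ for large $\nu$.
\end{theorem}

\begin{theorem}[Existence]\label{thm:existence}
Stability of $\Sigma$ is necessary and sufficient for it to have an
infinitesimally universal unfolding.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:pseudo}
An infinitesimally universal unfolding is universal, and every germ of a
pseudomorphism into it is a morphism.
\end{theorem}

\begin{theorem}[Openness]\label{thm:open}
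In a marked nodal family, the points $b$ at which $(\pi,S_*,b)$ is
infinitesimally universal form an open set.
\end{theorem}

The first two theorems are proved in Sections~\ref{sec:extension}
and~\ref{sec:plumbing}, and the remaining ones in Section~\ref{sec:proofs}.

\section{The local model}\label{sec:local}

In this section we describe the holomorphic maps from a curve $xy=z$ to a
curve $\xi\eta=\zeta$ which are close to an isomorphism of nodes.

\para\label{G}
Let $h$ and $k$ be holomorphic on a disk about $0$, each with a simple zero
at $0$ and no other zero. Put $h^*(x):=h'(0)x/h(x)$, so that $h^*$ is
holomorphic and $h^*(0)=1$. Define
$$
G_{h,k}(x,y):=\bigl(h(x)k^*(y),\;k(y)h^*(x)\bigr).
$$
Writing $(\xi,\eta)=G_{h,k}(x,y)$, we have
\begin{equation}\label{eq:G}
\xi\eta=h'(0)k'(0)\,xy,\qquad
G_{h,k}(x,0)=(h(x),0),\qquad G_{h,k}(0,y)=(0,k(y)).
\end{equation}
If $h$ and $k$ are injective, then along the two axes the Jacobian matrix
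of $G_{h,k}$ is triangular with nonzero diagonal entries.
\arap

\begin{lemma}\label{le:neck}
Let $0<|z|<1$ and let $\xi,\eta$ be holomorphic on the closed annulus
$N:=\{xy=z,\ |x|\le3,\ |y|\le3\}$. Assume that $\xi\eta$ is a nonzero
constant and that $\xi$ has winding number one along $|x|=3$. Then
$(\xi,\eta)=G_{h,k}$ in the interior of $N$, where $h=xe^{\alpha}$,
$k=ye^{\beta}$, and
$$
\alpha(s):=\frac1{2\pi i}\oint_{|x|=3}\frac{\log(\xi/x)}{x-s}\,dx,\qquad
\beta(s):=\frac1{2\pi i}\oint_{|y|=3}\frac{\log(\eta/y)}{y-s}\,dy.
$$
\end{lemma}

\begin{proof}
The functions $\xi/x$ and $\eta/y$ have holomorphic logarithms on $N$, and
their sum is constant. The choice of branches does not affect $h$ and $k$.
Since $y=z/x$, Laurent expansion gives
$$
\log(\xi/x)=\alpha(x)+\tilde\alpha(y),\qquad
\log(\eta/y)=\beta(y)+\tilde\beta(x),
$$
with power series $\tilde\alpha,\tilde\beta$ having no constant term.
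Because the sum is constant, $\tilde\alpha=\beta(0)-\beta$ and
$\tilde\beta=\alpha(0)-\alpha$. Hence $e^{\tilde\alpha}=k^*$ and
$e^{\tilde\beta}=h^*$, as required.
\end{proof}

\section{The extension theorem}\label{sec:extension}

In this section we prove Theorem~\ref{thm:extension}. Let
$u:\Sigma\to P_{a_0}$ be the desingularization and put $v:=f\circ u$.
We take $A$ to be a small ball about $a_0=0$. Since $\pi_B$ is regular
nodal, there are coordinates $(\zeta,\tau)\in\C^m\times\C^d$ on $B$,
centered at $b_0$, in which the $\zeta_\mu$ are as in~\ref{fibercoord}.
Thus $K=\{0\}\times\C^d$.

\para\label{cover}
For every $p\in\Sigma$ choose fiber coordinates $x_p$ on $P$ and $\xi_p$
on $Q$. At the $\mu$th nodal pair write $x_px_{p'}=z_\mu\circ\pi_A$.
Let $\Delta_p(r)\subset\Sigma$ be the disk $|x_p\circ u|<r$ about $p$.
After multiplying $x_p$ by a large constant, we may assume that the chart
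on $P$ extends beyond radius $3$ over all $a$ near $0$, and that the closure
of $\Delta_p(3)$ contains no special point other than $p$ and is mapped
by $v$ into the chart of $\xi_p$.

Choose finitely many points $p_i$ such that the disks $\Delta_{p_i}(1)$
cover $\Sigma$. Every special point is among them. We replace the
subscript $p_i$ by $i$, write $i'$ for the partner of a nodal index $i$,
and put
$$
\Delta_i:=\Delta_i(2),\qquad \Delta_{ij}:=\Delta_i\cap\Delta_j(1).
$$
For $i\ne j$ the closure of $\Delta_{ij}$ is a compact subset of $\Delta_j$
containing no special point.
\arap

\para\label{localmaps}
Let $W$ be the Hilbert space of tuples $w=((h_i)_i,\tau)$, where
$\tau\in\C^d$ and $h_i$ is a square integrable holomorphic function on
$\{|x|<2\}$, with $h_i(0)=0$ if $p_i$ is special. The map $f$ determines
the point $w_0=((h_i^0)_i,0)$ given by $\xi_i\circ v=h_i^0\circ x_i\circ u$.
Each $h_i^0$ is holomorphic and injective on a neighborhood of
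$\{|x|\le 3\}$.

For $(a,w)$ near $(0,w_0)$ define $b(a,w):=(\zeta,\tau)\in B$ by
$$
\zeta_\mu:=h_i'(0)\,h_{i'}'(0)\,z_\mu(a),
$$
where $\{p_i,p_{i'}\}$ is the $\mu$th nodal pair. For $p$ in the $i$th
chart of $P$ put
$$
F_i(p,w):=\begin{cases}
h_i(x_i(p)),&\mbox{if $p_i$ is not nodal},\\
h_i(x_i(p))\,h_{i'}^*(x_{i'}(p)),&\mbox{if $p_i$ is nodal}.
\end{cases}
$$
Let $\Phi_i(p,w)$ be the point over $b(\pi_A(p),w)$ in the $i$th chart of
$Q$ at which $\xi_i=F_i(p,w)$ and, in the nodal case,
$\xi_{i'}=F_{i'}(p,w)$. This is consistent by~(\ref{eq:G}).
For holomorphic functions, $L^2$ convergence implies locally uniform
convergence. Hence $\Phi_i$ is defined and holomorphic on a neighborhood
of $u(\Delta_i)\times\{w_0\}$ in $P\times W$. We have
$\Phi_i(u(q),w_0)=v(q)$ for $q\in\Delta_i$, and $\Phi_i=\Phi_{i'}$ near a
node.
\arap

\para\label{E}
Let $V$ be the Hilbert space of collections $e=(e_{ij})_{i\ne j}$, where
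$e_{ij}$ is a square integrable holomorphic vector field on $\Delta_{ij}$.
Set $e_{ii}:=0$. Call $e$ a \jdef{cocycle} iff
$$
e_{ij}+e_{jl}=e_{il}\quad\mbox{on }\Delta_i\cap\Delta_j(1)\cap\Delta_l(1)
$$
for all $i,j,l$. For $i\ne j$, $q\in\Delta_{ij}$, and small $a$, let
$q_a\in P_a$ be the point of the $i$th chart with $x_i(q_a)=x_i(u(q))$.
The discrepancy between the local maps is
$$
E_{ij}(a,w)(q):=\Bigl(F_i(q_a,w)-\xi_i\bigl(\Phi_j(q_a,w)\bigr)\Bigr)
\frac{\p}{\p\xi_i}.
$$
As $a\to0$, the point $q_a$ tends to $u(q)$ uniformly on $\Delta_{ij}$.
By the last sentence of~\ref{cover}, the term $\xi_i(\Phi_j(q_a,w))$ and
the factor $h_{i'}^*(x_{i'}(q_a))$ are therefore defined, uniformly
bounded, and holomorphic in $(q,a,w)$, for $q\in\Delta_{ij}$ and $(a,w)$
near $(0,w_0)$. The remaining factor $h_i$ enters linearly. So
$E:=(E_{ij})$ is a holomorphic map from a neighborhood of $(0,w_0)$ to $V$,
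and $E(0,w_0)=0$. Denote its partial derivative in $w$ at this point by
$$
T:W\to V.
$$
\arap

\begin{lemma}\label{le:linear}
The operator $T$ has a bounded left inverse, and its image contains every
cocycle.
\end{lemma}

\begin{proof}
Given $\hat w=((\hat h_i)_i,\hat\tau)$, put $\hat b:=(0,\hat\tau)\in K$.
Let $\hat v_i$ be the holomorphic section of $v^*TQ$ over $\Delta_i$ with
$d\pi_B(\hat v_i)\equiv\hat b$ and
$d\xi_i(\hat v_i)=\hat h_i\circ x_i\circ u$; see Lemma~\ref{le:D}.
We have $b(0,w)=(0,\tau)$, and $F_i=h_i\circ x_i$ on $u(\Delta_i)$.
Thus $\hat v_i$ is the derivative of $\Phi_i$ in the direction $\hat w$, and
\begin{equation}\label{eq:T}
(T\hat w)_{ij}=\hat v_i-\hat v_j.
\end{equation}
If $T\hat w=0$, the sections $\hat v_i|\Delta_i(1)$ fit together to give an
element of $\ker D$, so $\hat w=0$. Since the sets $\Delta_{ij}$ cover
$\Delta_i$, equation~(\ref{eq:T}) also gives
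$$
\|\hat w\|\le c\Bigl(\|T\hat w\|+|\hat\tau|
+\sum_j\|\hat h_j\|_{L^2(|x|<1)}\Bigr).
$$
Restriction to the smaller disk is a compact operator, by Montel's theorem.
Hence the injective operator $T$ is bounded below, and $(T^*T)^{-1}T^*$ is
a left inverse.

Let $e$ be a cocycle. Choose a partition of unity $\rho_l$ subordinate to
the disks $\Delta_l(1)$ and put
$$
X_i:=\sum_l\rho_l\,e_{il}.
$$
This is a smooth square integrable vector field on $\Delta_i$. It vanishes
at $p_i$ if $p_i$ is special, and $X_i-X_j=e_{ij}$ on $\Delta_{ij}$.
So there is a form in $\cY$ which equals $\dbar X_i$ on $\Delta_i$ for
every $i$. As $D$ is onto, this form is $\dbar\hat v$ for some
$(\hat v,\hat b)\in\cX$. The sections $\hat v_i:=X_i-\hat v$ are
holomorphic and square integrable, and they all project to $-\hat b\in K$.
By Lemma~\ref{le:D} they come from some $\hat w\in W$, and $T\hat w=e$
by~(\ref{eq:T}).
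\end{proof}

\begin{lemma}\label{le:leading}
Let $t\mapsto(a(t),w(t))$ be a holomorphic curve through $(0,w_0)$. If
$E(a(t),w(t))=t^re+O(t^{r+1})$ with $r\ge1$, then $e$ is a cocycle.
\end{lemma}

\begin{proof}
Fix $q\in\Delta_i\cap\Delta_j(1)\cap\Delta_l(1)$. We may assume that
$i,j,l$ are not all equal, so $q$ is not special. Choose a holomorphic
curve $p(t)\in P_{a(t)}$ with $p(0)=u(q)$, and put
$\gamma_i(t):=\Phi_i(p(t),w(t))$; define $\gamma_j,\gamma_l$ likewise.
These three curves start at $v(q)$ and have the same projection to $B$.
By the definition of $E_{ij}$,
$$
\gamma_i(t)-\gamma_j(t)=t^r\,dv\bigl(e_{ij}(q)\bigr)+O(t^{r+1})
$$
in the coordinates $(\xi_i,\pi_B)$ at $v(q)$. Such a relation between two
curves persists under every change of coordinates. The same applies to
the pairs $(j,l)$ and $(i,l)$. Now compare the coefficients of $t^r$ in
$(\gamma_i-\gamma_j)+(\gamma_j-\gamma_l)=\gamma_i-\gamma_l$.
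\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}.]
The proof has three steps.

\step{1}{Near $(0,w_0)$ the zero set of $E$ is the graph of a holomorphic
map $a\mapsto w(a)$.}
Let $L$ be a bounded left inverse of $T$. The partial derivative of $LE$
in $w$ at $(0,w_0)$ is the identity of $W$. By the holomorphic implicit
function theorem, the zero set of $LE$ near this point is the graph of a
holomorphic map $a\mapsto w(a)$. Suppose that $E(a,w(a))$ is not
identically zero. Then along some complex line $a(t)$ through $0$ it equals
$t^re+O(t^{r+1})$, with $r\ge1$ and $e\ne0$. By Lemmas~\ref{le:leading}
and~\ref{le:linear}, $e=T\hat w$ for some $\hat w$. But $Le=0$, so
$\hat w=LT\hat w=0$ and $e=0$. This is a contradiction.

\step{2}{The maps $p\mapsto\Phi_i(p,w(\pi_A(p)))$ fit together to form a
morphism $\Phi$, with $\phi(a)=b(a,w(a))$, which extends $f$.}
By Step~1 the $i$th and $j$th maps have the same germ at each point of
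$u(\Delta_{ij})$, and at a node the $i$th and $i'$th maps coincide.
As $P_0$ is compact, they define a single holomorphic map $\Phi$ on a
neighborhood of $P_0$, and hence over a smaller ball $A$. It covers $\phi$
and extends $f$. It carries $R_*$ to $S_*$ because $h_i(0)=0$ at the
marked points.

Consider the map $(\Phi,\pi_A)$ from $P$ to the fiber product
$Q\times_BA$. In our charts it is $(x,a)\mapsto(h_i(x),a)$, or the
restriction of $(x,y,a)\mapsto(G_{h_i,h_{i'}}(x,y),a)$ to the hypersurface
$xy=z_\mu(a)$, where the $h_i$ are the components of $w(a)$. By~\ref{G} it
is a local isomorphism at each point of $P_0$. It is bijective over $a=0$,
and both spaces are proper over $A$. Hence it is an isomorphism over a
neighborhood of $0$, and each $\Phi|P_a$ is a fiber isomorphism there.

\step{3}{If $f_\nu:P_{a_\nu}\to Q_{b_\nu}$ converges to $f$, then
$f_\nu=\Phi|P_{a_\nu}$ for large $\nu$.}
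For large $\nu$ the map $f_\nu$ sends the closed piece of radius $3$ in the
$i$th chart of $P_{a_\nu}$ into the $i$th chart of $Q$. We express it there
in the form of~\ref{localmaps}, by functions $h_{i,\nu}$ that converge to
$h_i^0$ uniformly on $\{|x|\le2\}$.

If $p_i$ is not nodal, let $h_{i,\nu}$ be $\xi_i\circ f_\nu$ as a function
of $x_i$. Next consider the $\mu$th nodal pair $\{p_i,p_{i'}\}$.
If $z_\mu(a_\nu)=0$, then $f_\nu$ takes the node to the node and, being
close to $f$, each axis to the corresponding axis. Let $h_{i,\nu}$ and
$h_{i',\nu}$ be its restrictions to the axes, and use~(\ref{eq:G}).

If $z_\mu(a_\nu)\ne0$, put $\xi:=\xi_i\circ f_\nu$ and
$\eta:=\xi_{i'}\circ f_\nu$ on the annulus $x_ix_{i'}=z_\mu(a_\nu)$.
Then $\xi$ is uniformly close to $h_i^0(x_i)$ on $|x_i|=3$, and $\eta$ to
$h_{i'}^0(x_{i'})$ on $|x_{i'}|=3$. So neither vanishes identically, the
constant $\xi\eta=\zeta_\mu(b_\nu)$ is nonzero, and $\xi$ has winding
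number one. Lemma~\ref{le:neck} provides $h_{i,\nu}$ and $h_{i',\nu}$.
They converge as claimed, because the Cauchy integrals in that lemma
reproduce the holomorphic functions $\log(h_i^0(x)/x)$ and
$\log(h_{i'}^0(y)/y)$.

Put $w_\nu:=((h_{i,\nu})_i,\tau(b_\nu))$, so that $w_\nu\to w_0$ in $W$.
By~(\ref{eq:G}) we have $b_\nu=b(a_\nu,w_\nu)$. By construction
$\xi_i\circ f_\nu=F_i(\cdot,w_\nu)$ and $f_\nu=\Phi_i(\cdot,w_\nu)$ for
every $i$. Thus $E(a_\nu,w_\nu)=0$, and Step~1 gives $w_\nu=w(a_\nu)$ for
large $\nu$. This proves the theorem.
\end{proof}

\section{Plumbing and Schiffer variations}\label{sec:plumbing}

In this section we construct an explicit unfolding and use it to prove
Theorem~\ref{thm:existence}.

\para\label{plumbing}
Let $\Sigma$ be a marked nodal Riemann surface and let
$q_1,\dots,q_d\in\Sigma\setminus Z$ be distinct, with $d\ge0$. About the
nodal points and the points $q_j$ choose disjoint closed coordinate disks
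of radius $2$ containing no marked point. Let $\Sigma^\circ$ be the
complement of the concentric closed disks of radius $1$, and let $B$ be the
open unit polydisk in $\C^m\times\C^d$, with points $b=(\zeta,\tau)$.
Form $Q$ by attaching the following pieces to $\Sigma^\circ\times B$.
\begin{description}
\item[(a)] For the $\mu$th nodal pair, with coordinates $x$ and $y$, attach
$$
N_\mu:=\{(x,y,b):|x|<2,\ |y|<2,\ xy=\zeta_\mu\}.
$$
Use $(x,b)$ to glue on $1<|x|<2$ and $(y,b)$ to glue on $1<|y|<2$.
These two parts of $N_\mu$ are disjoint.
\item[(b)] For the point $q_j$, with coordinate $x$, attach the open set of
all $(s,b)\in\C\times B$ such that $s$ lies inside the ellipse
$\{x+\tau_j/x:|x|=2\}$. Glue on $1<|x|<2$ by the map $s=x+\tau_j/x$, which
is injective there because $|\tau_j|<1$.
\end{description}
Each gluing annulus has one boundary circle missing from $\Sigma^\circ$ and
the other missing from the attached piece, so $Q$ is a Hausdorff complex
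manifold. Cutting along the circles of radius $3/2$ shows that the
projection $\pi:Q\to B$ is proper. The marked points give constant sections
$S_*$. Thus $(\pi,S_*,0)$ is a regular nodal unfolding of $\Sigma$.
\arap

\begin{proof}[Proof of Theorem~\ref{thm:existence}.]
A holomorphic vector field vanishing on $Z$ lies in the kernel of $D$ for
every unfolding. So stability is necessary.

Assume that $\Sigma$ is stable. Let $H$ be the space of meromorphic
quadratic differentials on $\Sigma$ with at most simple poles, all in $Z$.
No nonzero holomorphic vector field vanishes on $Z$, so Riemann--Roch gives
$$
d:=\dim H=n+2m-\tfrac32\chi(\Sigma)=3g-3+n-m.
$$
Choose $q_1,\dots,q_d\notin Z$ successively so that each imposes a new
linear condition on $H$. Then $H$ has a basis $\omega_1,\dots,\omega_d$
such that $\omega_j(q_l)\ne0$ if and only if $j=l$. Consider the unfolding
of~\ref{plumbing} for these points. Its base has dimension $3g-3+n$, so $D$
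has index zero by Lemma~\ref{le:D}. It remains to show that $D$ is
injective.

Let $(\hat v,\hat b)\in\ker D$. Then $\hat b=(0,\hat\tau)$, and over
$\Sigma^\circ$ we have $\hat v=(X,\hat b)$, where $X$ is a holomorphic
vector field vanishing at the marked points. On the disk about a nodal
point, $dx(\hat v)$ is holomorphic and vanishes at the center. Hence $X$
extends holomorphically over this disk, with a zero at the center. On the
disk about $q_j$ the function $ds(\hat v)$ is holomorphic, and on the gluing
annulus it equals $dx(X)+\hat\tau_j/x$. Hence $X$ extends meromorphically,
with polar part $-\hat\tau_jx^{-1}\p_x$.

The $1$-form $X\omega_j$ is holomorphic away from $q_j$, and its residue
at $q_j$ is a nonzero multiple of $\hat\tau_j$. By the residue theorem
$\hat\tau_j=0$. Therefore $X$ is holomorphic on $\Sigma$ and vanishes
on $Z$. By stability $X=0$, and so $\hat v=0$.
\end{proof}

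\xmpl\label{ex:diagonal}
Let $\Sigma$ be a chain of three spheres carrying two, one, and two marked
points, so that $m=2$ and $d=0$. Restrict the family of~\ref{plumbing} to
the diagonal $\zeta_1=\zeta_2$. The result is a marked nodal family over a
disk, with $K=0$. Its operator $D$ is $\dbar$, acting on the vector fields
that vanish at three points of each sphere, and so is bijective. But this
unfolding is not universal. It has no fiber with exactly one node, whereas
the unrestricted family has such fibers arbitrarily near the origin.
Thus the words ``regular nodal'' cannot be removed from
Definition~\ref{def:D}.
\lpmx

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}.]
By Theorem~\ref{thm:extension} every fiber isomorphism $f$ of central
fibers extends to a morphism $\Phi$. Let $\Psi$ be any pseudomorphism
extending $f$. If $a_\nu\to a_0$, then $\Psi|P_{a_\nu}$ converges to $f$ by
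continuity and properness, so it equals $\Phi|P_{a_\nu}$ for large $\nu$.
Hence $\Psi$ and $\Phi$ have the same germ.
\end{proof}

\begin{proof}[Proof of Theorem~A.]
A stable $\Sigma$ has a universal unfolding by
Theorems~\ref{thm:existence} and~\ref{thm:pseudo}.

Suppose that $\Sigma$ is unstable. By~\ref{stable} some component is a
torus without special points, or a sphere $\C\cup\{\infty\}$ whose special
points lie in $\{0,\infty\}$. On this component let $X$ be a nonzero
constant vector field in the first case and $s\,\p_s$ in the second.
Let $X=0$ on the other components. The coordinates at the $\mu$th nodal
pair can be chosen so that $X$ equals $c_\mu x\,\p_x$ and $c'_\mu y\,\p_y$
there, with $c_\mu,c'_\mu\in\{0,\pm1\}$. Let $P\to A$ be the unfolding
of~\ref{plumbing} for these coordinates, with $d=0$. Put
$$
Y:=\sum_\mu(c_\mu+c'_\mu)\,\zeta_\mu\,\frac{\p}{\p\zeta_\mu}.
$$
The vector field $(X,Y)$ on $\Sigma^\circ\times A$ extends holomorphically
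over each $N_\mu$ as $(c_\mu x\,\p_x,\,c'_\mu y\,\p_y,\,Y)$. Its local flow
$\psi_t$ is holomorphic in $t$, consists of fiber isomorphisms, and acts
nontrivially on the central fiber $P_0$.

If $\Sigma$ had a universal unfolding $Q\to B$, there would be a morphism
$\Phi:P\to Q$. Then
$$
(p,t)\mapsto\Phi(p)\qquad\mbox{and}\qquad(p,t)\mapsto\Phi(\psi_t(p))
$$
would be morphisms from the unfolding $P\times\C\to A\times\C$ at $(0,0)$.
They agree on the central fiber but differ on $P_0\times\{t\}$ for small
$t\ne0$. This contradicts universality.
\end{proof}

\begin{proof}[Proof of Theorem~B.]
One implication is part of Theorem~\ref{thm:pseudo}. Conversely, the
central fiber of a universal unfolding is stable by Theorem~A. So it has
an infinitesimally universal unfolding, which is also universal. There are
morphisms between the two unfoldings in both directions which extend the
identity of the central fiber, and by uniqueness they are inverse to each
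other. Infinitesimal universality is invariant under isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}.]
Let $(\pi:Q\to B,S_*,b_0)$ be infinitesimally universal. Apply
Theorem~\ref{thm:extension} to the identity of $Q_{b_0}$, whose extension
is the identity of $Q$. It shows that the diagonal of $Q_{b_0}$ has an
open neighborhood $\cN\subset Q\times Q$ such that every fiber isomorphism
with graph in $\cN$ is an identity map. Let $b$ be so near $b_0$ that $Q_b$
has the same type as $Q_{b_0}$ and $\cN$ contains the diagonal of $Q_b$.
Then $Q_b$ has no nontrivial automorphisms near the identity, so it is
stable by~\ref{stable}.

Let $Q'\to B'$ be an infinitesimally universal unfolding of $Q_b$, and let
$(\Phi,\phi)$ be the morphism from $(\pi,S_*,b)$ to it. If $b_1,b_2$ are
near $b$ and $\phi(b_1)=\phi(b_2)$, then the graph of
$(\Phi|Q_{b_2})^{-1}\circ(\Phi|Q_{b_1})$ lies in $\cN$, because $\Phi$ is
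injective on the compact fiber $Q_b$. Hence $b_1=b_2$. Thus $\phi$ and
$\Phi$ are injective over a neighborhood of $b$. By Lemma~\ref{le:D} both
$B$ and $B'$ have dimension $3g-3+n$. An injective holomorphic map between
complex manifolds of equal dimension is a biholomorphism onto an open set.
So $(\pi,S_*,b)$ is isomorphic to an infinitesimally universal unfolding.
\end{proof}

\begin{proof}[Proof of Theorem~C.]
By the preceding theorems, each stable curve is a fiber of a family over a
polydisk which is universal at every point. We must show that countably
many of these contain all stable curves of type $(g,n)$; their disjoint
union is then the required family. In any marked nodal family, the fibers
near a given stable fiber all occur in one of them, by universality.
Since manifolds are second countable, it suffices to find countably many
marked nodal families among whose fibers every $\Sigma$ occurs.

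Choose a holomorphic map $\Sigma\to\C\cup\{\infty\}$, nonconstant on each
component, whose critical values and values on $Z$ form a subset
$\{\lambda_1,\dots,\lambda_r\}$ of $\C$. Choose $c_j\in\mathbb Q(i)$ and a
rational $\varepsilon>0$ such that $|\lambda_j-c_j|<\varepsilon$ and the
disks $|s-c_j|\le3\varepsilon$ are disjoint. Outside the disks
$|s-c_j|\le2\varepsilon$ the map is a finite unramified covering.
We recover $\Sigma$ from this covering by attaching disks
$\{x^e=s-\lambda_j,\ |s-c_j|<3\varepsilon\}$, one for each component, of
degree $e$, over the $j$th annulus, and labelling some of their centers as
marked or nodal. There are only countably many choices of the $c_j$,
of $\varepsilon$, of the covering, and of the labels. For each choice,
let the $\lambda_j$ vary in the disks $|\lambda_j-c_j|<\varepsilon$. This
gives a holomorphic family of compact Riemann surfaces, with a coordinate
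$x$ on $|x|^e<2\varepsilon$ at each special point. Rescale these
coordinates and apply~\ref{plumbing} with $d=0$, treating the $\lambda_j$
as additional parameters. The resulting marked nodal family has a fiber
whose desingularization is $\Sigma$.
\end{proof}

\end{document}
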